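\documentclass[11pt]{article}
\usepackage[british]{babel}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\renewcommand{\thesection}{\Roman{section}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rems}[thm]{Remarks}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\St}{\mathbb{S}^{2}}
\newcommand{\Sq}{\mathbb{S}^{3}}
\newcommand{\Bn}{B_{n}(\St)}
\newcommand{\V}{\mathbb{V}}
\newcommand{\dic}[1]{\operatorname{Dic}_{#1}}
\newcommand{\Q}[1]{\mathcal{Q}_{#1}}
\newcommand{\MCG}{\operatorname{MCG}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\id}{\operatorname{Id}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\HT}{\widetilde{\mathcal{H}}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\qi}{\mathbf{i}}
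\newcommand{\qj}{\mathbf{j}}
\newcommand{\qk}{\mathbf{k}}
\newcommand{\ang}[1]{\langle #1\rangle}

\begin{document}

\title{A short proof of the classification of the virtually cyclic\\ subgroups of the sphere braid groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent\emph{Let $\Bn$ be the braid group of the sphere on $n\geq 4$ strings. Gon\c{c}alves and Guaschi determined its virtually cyclic subgroups up to isomorphism, apart from finitely many cases. We give a short proof of their theorem that also decides all of those cases.}

\emph{A finite subgroup $F$ that contains the full twist may be viewed as a group of unit quaternions, and its normaliser modulo $F$ is a mapping class group of the quotient sphere $\St/F$. The restrictions on the virtually cyclic subgroups then follow by counting orbits of $F$. The subgroups themselves are constructed from two half twists and a half turn of the quotient.}
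\end{abstract}

\section*{Introduction and statement of the main results}

Artin's braid groups of the plane have an analogue on every surface $M$. Following Fox and Neuwirth~\cite{FN}, one defines $B_n(M)$ to be the fundamental group of the space $D_n(M)$ of $n$-point subsets of $M$. The groups $\Bn$ have torsion, and are infinite precisely when $n\geq 4$~\cite{FVB}, which we assume throughout. Murasugi described their elements of finite order~\cite{Mu}. Building on work of Stukow~\cite{St}, Gon\c{c}alves and Guaschi showed that their finite subgroups are cyclic, dicyclic or binary polyhedral~\cite{GG1}.

All of these finite groups lie in the group $\Sq$ of unit quaternions. For $m\geq 2$, the elements $x=e^{\pi\qi/m}$ and $y=\qj$ generate the dicyclic group
\[
\dic{4m}=\ang{x,y\mid x^m=y^2,\ yxy^{-1}=x^{-1}},
\]
and we write $\Q{8}=\dic{8}$ and $\Q{16}=\dic{16}$. The binary tetrahedral group is $T^*=\ang{\qi,\qj,u}$, where $u=(1+\qi+\qj+\qk)/2$. The binary octahedral group is $O^*=\ang{T^*,e^{\pi\qi/4}}$, and $I^*$ denotes the binary icosahedral group.

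After the finite subgroups come the \emph{virtually cyclic} ones, those having a cyclic subgroup of finite index. They are the input to the Farrell--Jones approach to the algebraic $K$-theory of $\Z[\Bn]$~\cite{GJM}. An infinite virtually cyclic group is either of the form $F\rtimes_\theta\Z$ (\emph{Type~I}), or of the form $G_1*_FG_2$ with $[G_1:F]=[G_2:F]=2$ (\emph{Type~II}), the group $F$ being finite. Here $\theta$ is the automorphism by which the generator of $\Z$ acts. Let $\rho$ denote inversion in a cyclic group, and define four further automorphisms by:
\begin{align*}
\nu&\colon\ x\mapsto x,\ y\mapsto xy \quad\text{on $\dic{4m}$,} &
\alpha&\colon\ \qi\mapsto\qj,\ \qj\mapsto\qk \quad\text{on $\Q{8}$,}\\
\omega&\colon\ \qi\mapsto-\qk,\ \qj\mapsto-\qj,\ u\mapsto u^{-1} \quad\text{on $T^*$,} &
\beta&\colon\ \qi\mapsto\qk,\ \qj\mapsto-\qj \quad\text{on $\Q{8}$.}
\end{align*}
The following families are those of~\cite[Definition~4]{GG2}, where the generators $\qi,\qj,-u$ of $T^*$ are called $P,Q,X$.

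\begin{defn}\label{def:V}
Let $\V(n)=\V_1(n)\cup\V_2(n)$. In the conditions below, $i$ may be any element of $\{0,1,2\}$ in (1)(a) and (2)(a), and any element of $\{0,2\}$ elsewhere.
\begin{enumerate}[(1)]
\item The family $\V_1(n)$ consists of:
\begin{enumerate}[(a)]
\item $\Z_q\times\Z$, where $q$ strictly divides $2(n-i)$, and $q\neq n-i$ if $n-i$ is odd;
\item $\Z_q\rtimes_\rho\Z$, where $q\geq3$ strictly divides $2(n-i)$, and $q\neq n-i$ if $n-i$ is odd;
\item $\dic{4m}\times\Z$, where $m\geq3$ strictly divides $n-i$;
\item $\dic{4m}\rtimes_\nu\Z$, where $m\geq 3$ and $2m$ divides $n-i$;
\item $\Q{8}\times\Z$, $\Q{8}\rtimes_\alpha\Z$, $\Q{8}\rtimes_\beta\Z$ and $T^*\times\Z$, if $n$ is even;
\item $T^*\rtimes_\omega\Z$ and $O^*\times\Z$, if $n\equiv0,2\bmod 6$;
\item $I^*\times\Z$, if $n\equiv0,2,12,20\bmod 30$.
\end{enumerate}
\item The family $\V_2(n)$ consists of:
\begin{enumerate}[(a)]
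\item $\Z_{4q}*_{\Z_{2q}}\Z_{4q}$, where $2q$ divides $n-i$;
\item $\Z_{4q}*_{\Z_{2q}}\dic{4q}$, where $q\geq2$ and $2q$ divides $n-i$;
\item $\dic{4q}*_{\Z_{2q}}\dic{4q}$, where $q\geq2$ strictly divides $n-i$;
\item $\dic{4q}*_{\dic{2q}}\dic{4q}$, where $q\geq4$ is even and divides $n-i$;
\item $O^**_{T^*}O^*$, if $n\equiv0,2\bmod6$.
\end{enumerate}
\end{enumerate}
\end{defn}

Each symbol in (2) determines a single isomorphism class, except for $\Q{16}*_{\Q{8}}\Q{16}$ (see Lemma~\ref{lem:iso}). This stands for a group $K_1$ if the cyclic subgroups of order $8$ of the two factors meet $\Q{8}$ in the same subgroup, and for a group $K_2$ if they do not. We include both in $\V_2(n)$ when $n$ is even. Our main result is as follows.

\begin{thm}\label{th:main}
Let $n\geq4$.
\begin{enumerate}[\upshape(1)]
\item Every infinite virtually cyclic subgroup of $\Bn$ is isomorphic to an element of $\V(n)$.
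\item An element $V$ of $\V(n)$ embeds in $\Bn$ if and only if $n$ is not \emph{exceptional} for $V$. The exceptional values are the following, and the other elements of $\V(n)$ have none.
\[
\begin{array}{l|l}
V&\text{exceptional values of $n$}\\ \hline
\Q{8}\rtimes_\alpha\Z\ \text{ and }\ K_2&6\\
T^*\times\Z&4,6,8,10,14\\
T^*\rtimes_\omega\Z\ \text{ and }\ O^**_{T^*}O^*&6,8,14\\
O^*\times\Z&6,8,12,14,18,20,26\\
I^*\times\Z&12,20,30,32,42,50,62
\end{array}
\]
\end{enumerate}
\end{thm}

\begin{rems}\mbox{}
\begin{enumerate}[(a)]
\item Theorem~\ref{th:main} contains the main theorem of Gon\c{c}alves and Guaschi~\cite[Theorem~5]{GG2}. That theorem consists of part~(1), of the embeddings of part~(2) other than those listed in~(b) below, and of the non-existence of $T^*\times\Z$ for $n=4$ and of $O^*\times\Z$ for $n=6$. It counts $\Q{16}*_{\Q{8}}\Q{16}$ as realised as soon as one of $K_1$ and $K_2$ is.
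\item The other exceptional cases were left open in~\cite{GG2}. So were the following ones, in which the group does embed: $\Q{8}\rtimes_\alpha\Z$ for $n=10,14$; $T^*\rtimes_\omega\Z$ for $n=12,18,20,26$; $O^**_{T^*}O^*$ for $n=12,18,20,24,26,30,32,38$; and $K_2$ for $n=14,18,26,30,38$. We know of no earlier solution of these cases.
\end{enumerate}
\end{rems}

We also obtain the classification for the mapping class group $\MCG(\St,n)$ of the sphere with $n$ marked points.

\begin{cor}\label{cor:mcg}
Up to isomorphism, the infinite virtually cyclic subgroups of $\MCG(\St,n)$ are the groups $V/\ang{\epsilon}$, where $V\in\V(n)$ has an involution $\epsilon$, and $n$ is not exceptional for $V$.
\end{cor}

The proof in~\cite{GG2} fills most of a monograph. It restricts the possible actions by studying centralisers and conjugacy classes of torsion elements, outer automorphism groups and periodic cohomology. It then realises the surviving groups family by family, using calculations with braid words and constructions on polyhedra. We deduce both halves from a single description of normalisers.

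The group $\Sq$ acts on $\St$ by rotations. Let $F\subset\Sq$ be a finite subgroup containing $-1$, let $p\colon\St\to\St/F$ be the quotient map, and let $\Sigma$ be its set of branch points. The \emph{weight} of a point of $\St/F$ is the number of its preimages. Let $X\subset\St$ be an $F$-invariant set of $n$ points. As we recall in Section~\ref{sec:braids}, $F$ is then a subgroup of the braid group based at $X$, and every finite subgroup containing the full twist arises in this way. Set
\[
Y=p(X)\cup\Sigma,
\]
and let $W$ be the group of those mapping classes of $(\St/F,Y)$ that preserve $p(X)$ and the weights. Each $w\in W$ induces a permutation $s(w)$ of $\Sigma$.

\begin{prop}\label{prop:norm}
The normaliser $N$ of $F$ in $\Bn$ fits into a short exact sequence
\[
1\longrightarrow F\longrightarrow N\longrightarrow W\longrightarrow1.
\]
If $z\in N$ lies above $w$, and if $g\in\Sq$ normalises $F$ and induces the permutation $s(w)$ of $\Sigma$, then conjugation by $z$ and conjugation by $g$ define the same element of $\Out(F)$.
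\end{prop}

The exact sequence is a genus zero version of the theory of Birman and Hilden~\cite{BH}, and our proof of it follows the Teichm\"uller-theoretic method of Maclachlan and Harvey~\cite{MH} (see also~\cite{MW}). Its analogue for centralisers of torsion elements of $\MCG(\St,n)$ is due to Hodgkin~\cite{Ho}, and is used in~\cite{GG2}. For $n=4$ and the normal subgroup $\Q{8}$, it corresponds to the splitting $B_4(\St)\cong\Q{16}*_{\Q{8}}T^*$ of~\cite{GJM}. Three ideas are taken from~\cite{GG2}: producing amalgams by conjugating a finite subgroup by a twist, detecting infinite order on four points, and comparing amalgams by extending automorphisms.

We use no result of~\cite{GG1} or~\cite{GG2}. Besides standard facts about rotations and surfaces, we rely on two classical theorems that are stated in Section~\ref{sec:braids}: Nielsen realisation, on which~\cite{GG2} also depends through~\cite{GG1}, and Teichm\"uller's theorem.

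The paper has two parts. In Part~\ref{part:red} we prove Proposition~\ref{prop:norm} and deduce the necessity of the conditions of Theorem~\ref{th:main}. In Part~\ref{part:real} we construct the subgroups, determine the isomorphism classes of the amalgams, and complete the proof.

\section{Generalities, normalisers and reduction}\label{part:red}

\subsection{Virtually cyclic groups and finite groups of quaternions: generalities}\label{sec:gen}

An infinite virtually cyclic group $V$ has a largest finite normal subgroup $F$, and $V/F$ is isomorphic to $\Z$ or to $\Z_2*\Z_2$~\cite[Lemma~4.1]{Wa}. In the first case $V\cong F\rtimes_\theta\Z$. The isomorphism class of this group depends only on the conjugacy class of $\theta$ in $\Out(F)$, and it determines the order of $\theta$ in $\Out(F)$. In the second case $V=G_1*_FG_2$, where $G_1$ and $G_2$ are the preimages of the two free factors. Note that two involutions whose product has infinite order always generate $\Z_2*\Z_2$.

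We regard $\St$ both as the sphere of pure unit quaternions, on which $\Sq$ acts by conjugation, and as the Riemann sphere. Up to conjugacy, the finite subgroups $F$ of $\Sq$ that contain $-1$ are those of Table~\ref{tab:groups}, and the remaining finite subgroups are cyclic of odd order~\cite[Section~2.6]{Wo}. The quotient $\St/F$ is again a Riemann sphere, and $p$ is holomorphic. The points outside $\Sigma$ have weight $|F|/2$, and those of $\Sigma$ have smaller weight.

\begin{table}[ht]
\[
\begin{array}{l|c|c|c|c|c}
F&|F|/2&\text{weights on $\Sigma$}&s\neq\id&g_s&\theta_s\\ \hline
\{\pm1\}&1&\Sigma=\varnothing&\text{none}&&\\
\Z_{2m}=\ang{e^{\pi\qi/m}},\ m\geq2&m&1,1&\text{transposition}&\qj&\rho\\
\dic{4m},\ m\geq3&2m&m,m,2&\text{transposition}&e^{\pi\qi/2m}&\nu\\
\Q{8}&4&2,2,2&\text{transposition}&(\qi+\qk)/\sqrt2&\beta\\
&&&\text{$3$-cycle}&u&\alpha\\
T^*&12&4,4,6&\text{transposition}&(\qi-\qk)/\sqrt2&\omega\\
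O^*&24&6,8,12&\text{none}&&\\
I^*&60&12,20,30&\text{none}&&
\end{array}
\]
\caption{The groups $F$, and the weight-preserving permutations $s$ of $\Sigma$.}\label{tab:groups}
\end{table}

The table also shows that \emph{every weight-preserving permutation $s$ of $\Sigma$ is induced by an element $g_s\in\Sq$ that normalises $F$}. We take $g_{\id}=1$. The element $\qj$ exchanges the poles $\pm\qi$. The element $e^{\pi\qi/2m}$ turns the equator through $\pi/m$, and so exchanges the two orbits of size $m$. The element $(\qi-\qk)/\sqrt2$ exchanges the two tetrahedra inscribed in the cube. For $\Q{8}$, the points of $\Sigma$ are the orbits $\{\pm\qi\}$, $\{\pm\qj\}$ and $\{\pm\qk\}$, and the remaining permutations are obtained by conjugating the two given elements in $O^*$.

We denote conjugation by $g_s$ on $F$ by $\theta_s$. By inspection, its order in $\Out(F)$ is the order of $s$. Hence the isomorphism class of $F\rtimes_{\theta_s}\Z$ determines, and is determined by, the group $F$ and the order of $s$.

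\subsection{Braids, mapping classes and rotations}\label{sec:braids}

Let $\HH$ be the group of orientation-preserving homeomorphisms of $\St$. The inclusion $\operatorname{SO}(3)\subset\HH$ is a homotopy equivalence~\cite{Kn}. So the universal covering group $\HT$ is a central extension of $\HH$ by $\{\pm1\}$ that contains $\Sq$. For a finite subset $X$ of $\St$, let $\HH_X$ and $\HT_X$ be its setwise stabilisers, and put
\[
\MCG(X)=\pi_0(\HH_X),\qquad B(X)=\pi_0(\HT_X).
\]
If $|X|=n$, the map $h\mapsto h(X)$ is a fibration $\HT\to D_n(\St)$ whose total space is simply connected, and so $B(X)\cong\Bn$. This yields the classical exact sequence
\begin{equation}\label{eq:mcg}
1\longrightarrow\{\pm1\}\longrightarrow B(X)\longrightarrow\MCG(X)\longrightarrow1,
\end{equation}
in which $-1$ is the full twist (see~\cite[Chapter~4]{Bi} or~\cite[Section~2.4]{GJ}). A rotation that fixes $X$ pointwise is trivial, so every subgroup of $\Sq$ that preserves $X$ injects into $B(X)$. We identify it with its image.

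\begin{thm}[Nielsen realisation~\cite{Ke}, {\cite[Theorem~7.2]{FM}}]\label{th:nielsen}
Let $|X|\geq3$, and let $H$ be a finite subgroup of $\MCG(X)$. There exists $f\in\HH$ such that the subgroup $fHf^{-1}$ of $\MCG(f(X))$ is represented by a group of rotations preserving $f(X)$.
\end{thm}

The usual statement provides a group of conformal maps. To pass to rotations, one uniformises and conjugates a finite subgroup of $\operatorname{PSL}_2(\mathbb{C})$ into $\operatorname{SO}(3)$.

By Theorem~\ref{th:nielsen} and~\eqref{eq:mcg}, a finite subgroup of $\Bn$ containing $-1$ is carried to a group of Table~\ref{tab:groups} by an isomorphism $\Bn\cong B(X)$, for some $X$ invariant under that group. In particular, every finite subgroup of $\Bn$ is isomorphic to a subgroup of $\Sq$, and $-1$ is the only involution of $\Bn$.

An element of $\HH_X$ is a \emph{Teichm\"uller map for $X$} if it is a M\"obius transformation, or if it is quasiconformal with Beltrami coefficient $\kappa\,\overline{\phi}/|\phi|$. Here $0<\kappa<1$, and $\phi$ is a non-zero meromorphic quadratic differential whose poles are simple and lie in $X$. Composing such a map on either side with a rotation that preserves $X$ gives another one.

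\begin{thm}[Teichm\"uller~\cite{Be}, {\cite[Chapter~6]{Ga}}]\label{th:teich}
If $|X|\geq3$, each element of $\MCG(X)$ is represented by exactly one Teichm\"uller map for $X$.
\end{thm}

\subsection{Normalisers of the finite subgroups of $\Bn$}

Let $F$, $X$, $Y$ and $W$ be as in the Introduction, and let $k=|Y\setminus\Sigma|$ be the number of orbits of size $|F|/2$ in $X$. Observe that $|Y|\geq3$: if $\Sigma$ is empty then $Y=X$, and if $|\Sigma|=2$ then $k\geq1$ because $n\geq4$.

\begin{proof}[Proof of Proposition~\ref{prop:norm}]
An element $h\in\HT$ that normalises $F$ induces a weight-preserving homeomorphism $\bar h$ of $\St/F$. Since $p$ is a covering map away from $\Sigma$, any isotopy of $\bar h$ relative to $\Sigma$ lifts to a path in $\HT$ that starts at $h$. The elements of this path normalise the rotation group $F/\{\pm1\}$, and hence its full preimage $F$. As $F$ is finite, \emph{they all induce the same automorphism of $F$}.

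Let $\NN$ be the normaliser of $F$ in $\HT_X$. Taking the classes of $h$ and of $\bar h$ defines homomorphisms $\NN\to N/F$ and $\NN\to W$. We show that both are surjective and that they have the same kernel.

\smallskip
\emph{Step 1: $\NN\to W$ is surjective.} Let $\psi$ be a representative of $w\in W$. Let $g\in\Sq$ normalise $F$ and induce $s(w)$; such an element exists by Section~\ref{sec:gen}. The maps $\bar g$ and $\psi$ agree on $\Sigma$, and $|\Sigma|\leq3$, so they are isotopic relative to $\Sigma$~\cite[Section~2.2]{FM}. Lifting the isotopy, we obtain $h\in\HT$ that acts on $F$ as $g$ does and satisfies $\bar h=\psi$. Since $\psi$ preserves $p(X)$, we have $h\in\NN$.

\smallskip
\emph{Step 2: $\NN\to N/F$ is surjective.} Represent $z\in N$ by an element $h\in\HT_X$ whose underlying homeomorphism is a Teichm\"uller map. Let $f\in F$, and set $f'=zfz^{-1}\in F$. The homeomorphisms underlying $hf$ and $f'h$ are isotopic Teichm\"uller maps for $X$, so they coincide by Theorem~\ref{th:teich}. Thus $hfh^{-1}=\pm f'\in F$, and $h\in\NN$.

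\smallskip
\emph{Step 3: the kernels agree.} Let $h\in\NN$. Lifting an isotopy of $\bar h$ relative to $Y$ changes neither image of $h$, so we may suppose that $\bar h$ is a Teichm\"uller map for $Y$. We claim that $h$ is then a Teichm\"uller map for $X$.

Isolated points are removable for conformal and quasiconformal homeomorphisms. So if $\bar h$ is M\"obius then so is $h$, and otherwise $h$ has Beltrami coefficient $\kappa\,\overline{p^*\phi}/|p^*\phi|$, where $\kappa$ and $\phi$ are the data of $\bar h$. At a point above $\Sigma$, the map $p$ has local degree $e\geq2$, and the order of $p^*\phi$ is at least $-e+2(e-1)\geq0$. The poles of $p^*\phi$ are therefore simple and lie above $Y\setminus\Sigma$, hence in $X$. This proves the claim. Applying Theorem~\ref{th:teich} to $X$ and to $Y$, we obtain
\[
[h]\in F\iff h\in F\iff\bar h=\id\iff[\bar h]=1.
\]

Hence $N/F\cong W$. If $z\in N$ lies above $w$, it differs by an element of $F$ from the class of the element $h$ of Step~1. This proves the last assertion.
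\end{proof}

\subsection{Necessity of the conditions on $\V_1(n)$ and $\V_2(n)$}

Let $F$ be a group of Table~\ref{tab:groups}. We say that a weight-preserving permutation $s$ of $\Sigma$ is \emph{admissible} if there is an $F$-invariant set $X$ of $n$ points such that $|Y|\geq4$ and $s$ preserves $\Sigma\cap p(X)$. All of the arithmetic of Theorem~\ref{th:main} comes from the following count.

\begin{lem}\label{lem:count}
The permutation $s$ is admissible if and only if $F\rtimes_{\theta_s}\Z$ belongs to $\V_1(n)$ and $n$ is not exceptional for this group.
\end{lem}

\begin{proof}
To choose $X$, we take any $k\geq4-|\Sigma|$ orbits of size $|F|/2$, together with the fibres above any $s$-invariant subset of $\Sigma$. By Table~\ref{tab:groups}, the resulting values of $n$ are as follows.
\[
\begin{array}{l|l|l|l}
F&s&n&\\ \hline
\{\pm1\}&\id&k&k\geq4\\
\Z_{2m}&\id&mk+\{0,1,2\}&k\geq2\\
&\text{transposition}&mk+\{0,2\}&k\geq2\\
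\dic{4m}&\id&2mk+\{0,m,2m\}+\{0,2\}&k\geq1\\
&\text{transposition}&2mk+\{0,2m\}+\{0,2\}&k\geq1\\
\Q{8}&\text{$\id$ or transposition}&4k+\{0,2,4,6\}&k\geq1\\ \hline
\Q{8}&\text{$3$-cycle}&4k+\{0,6\}&k\geq1\\
T^*&\id&12k+\{0,4,6,8,10,14\}&k\geq1\\
&\text{transposition}&12k+\{0,6,8,14\}&k\geq1\\
O^*&\id&24k+\{0,6,8,12,14,18,20,26\}&k\geq1\\
I^*&\id&60k+\{0,12,20,30,32,42,50,62\}&k\geq1
\end{array}
\]
The first six rows give exactly the conditions of Definition~\ref{def:V}(1). In each of the last five rows, the numbers in braces represent once each of the residue classes modulo $|F|/2$ that Definition~\ref{def:V}(1) allows. The values of $n\geq4$ in these classes that are missed are the non-zero numbers in braces, and these are the exceptional values.
\end{proof}

For Type~II groups, we also need to know the preimages of the involutions of $W$.

\begin{lem}\label{lem:inv}
Let $w\in W$ be an involution, and let $G\subset N$ be the preimage of $\ang{w}$.
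\begin{enumerate}[\upshape(a)]
\item If $s(w)=\id$, then $F\cong\Z_{2m}$ and $G\cong\Z_{4m}$ for some $m\geq1$, and $k$ is even if $m\geq2$.
\item Otherwise $s(w)$ is a transposition, and $(F,G)$ is isomorphic to $(\Z_{2m},\dic{4m})$ or $(\dic{4m},\dic{8m})$ for some $m\geq2$, or to $(T^*,O^*)$.
\end{enumerate}
\end{lem}

\begin{proof}
The group $G$ is isomorphic to a finite subgroup of $\Sq$, and $[G:F]=2$. By Theorem~\ref{th:nielsen}, $w$ is represented by a conjugate of a half turn, so it fixes at most two points of $Y$.

Suppose that $s(w)=\id$. Then $|\Sigma|\leq2$, so $F$ is cyclic, and if $|\Sigma|=2$ the other $k$ points of $Y$ are exchanged in pairs. By Proposition~\ref{prop:norm}, $G$ centralises $F$. Hence $G$ is Abelian, and thus cyclic.

If $s(w)\neq\id$, then $G$ is non-Abelian by the same proposition. The index $2$ subgroups of a dicyclic group are cyclic or dicyclic, the only one of $O^*$ is $T^*$, and $T^*$ and $I^*$ have none. This gives~(b).
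\end{proof}

\begin{prop}\label{prop:nec}
Let $V$ be an infinite virtually cyclic subgroup of $\Bn$. Then $V$ is isomorphic to an element of $\V(n)$. If $V\not\cong K_2$, then $n$ is not exceptional for $V$.
\end{prop}

\begin{proof}
Let $F$ be the largest finite normal subgroup of $V$. Suppose first that $-1\in V$, so that $-1\in F$. By Section~\ref{sec:braids}, we may take $F$ to be a group of Table~\ref{tab:groups} preserving $X$. Then $V\subset N$, and $V/F$ is an infinite subgroup of $W$. The mapping class group of a sphere with three marked points is finite, so $|Y|\geq4$. Thus $s(w)$ is admissible for every $w\in W$.

If $V/F=\ang{w}$, then $V\cong F\rtimes_{\theta_{s(w)}}\Z$ by Proposition~\ref{prop:norm}, and Lemma~\ref{lem:count} applies.

If $V=G_1*_FG_2$, we apply Lemma~\ref{lem:inv} to the involutions generating $G_1/F$ and $G_2/F$, and compare with Definition~\ref{def:V}(2).
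\begin{itemize}
\item If $F=\{\pm1\}$, we obtain (a) with $q=1$, which belongs to $\V_2(n)$ for every $n$.
\item If $F=\Z_{2q}$ with $q\geq2$, then $n=qk+i$, where $k\geq2$ and $i$ is the number of poles in $X$. A cyclic factor $G_j$ forces $k$ to be even. A dicyclic factor exchanges the two points of $\Sigma$, which forces $i\neq1$. We obtain (a), (b) or (c).
\item If $F=\dic{4m}$ with $m\geq2$, a transposition is admissible, so $2m$ divides $n$ or $n-2$. We obtain (d) with $q=2m$.
\item If $F=T^*$, the transposition is admissible, so $n\equiv0,2\bmod6$ and $n\notin\{6,8,14\}$. We obtain (e).
\end{itemize}

Finally, suppose that $-1\notin V$. Then $V$ has no involution, so $V\cong\Z_q\rtimes\Z$ with $q$ odd. The first case applies to the subgroup $V\times\{\pm1\}\cong\Z_{2q}\rtimes\Z$. It shows that the action is trivial or is $\rho$, and that $2q$ satisfies the corresponding condition (a) or (b) of Definition~\ref{def:V}(1). For $q$ odd, the conditions on $q$ and on $2q$ both say that $q$ strictly divides $n-i$, and the result follows.
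\end{proof}

\section{Realisation of the elements of $\V_1(n)$ and $\V_2(n)$ in $\Bn$}\label{part:real}

By Proposition~\ref{prop:norm}, it suffices to find suitable copies of $\Z$ and $\Z_2*\Z_2$ in $W$. Suppose that $|Y|\geq4$, and let $y_1,y_2,y_3$ be distinct points of $Y$. Join $y_1$ to $y_2$ and $y_2$ to $y_3$ by two simple arcs that meet each other only at $y_2$, and that meet $Y$ only at their endpoints. Let $\sigma_1,\sigma_2\in\MCG(Y)$ be the half twists along these arcs.

\begin{lem}\label{lem:infinite}
The elements $\sigma_1$ and $\sigma_1^r\sigma_2^{-r}$, where $r\geq1$, have infinite order.
\end{lem}

\begin{proof}
The group $\ang{\sigma_1,\sigma_2}$ fixes the other points of $Y$, so we may forget all but one of them. Lifting to the torus that doubly covers the four-pointed sphere then gives a homomorphism to $\operatorname{PSL}_2(\Z)$~\cite[Section~2.2]{FM}. In a suitable basis,
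\[
\sigma_1\longmapsto\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad
\sigma_2\longmapsto\begin{pmatrix}1&0\\-1&1\end{pmatrix}.
\]
The first matrix has infinite order, and the image of $\sigma_1^r\sigma_2^{-r}$ has trace $2+r^2>2$.
\end{proof}

\subsection{Type~I subgroups of $\Bn$}

\begin{prop}\label{prop:realI}
If $V\in\V_1(n)$ and $n$ is not exceptional for $V$, then $V$ embeds in $\Bn$.
\end{prop}

\begin{proof}
For $q$ odd, $\Z_q\rtimes\Z$ is a subgroup of the corresponding group $\Z_{2q}\rtimes\Z$, which satisfies the same condition. So by Lemma~\ref{lem:count}, we may suppose that $V=F\rtimes_{\theta_s}\Z$ with $s$ admissible. Choose $X$ accordingly, and set
\[
w=\begin{cases}
\sigma_1^2&\text{if $s=\id$,}\\
\sigma_1&\text{if $s$ is a transposition, where $y_1,y_2$ are the points that it exchanges,}\\
\sigma_1\sigma_2^{-1}&\text{if $s$ is a $3$-cycle, where $\{y_1,y_2,y_3\}=\Sigma$.}
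\end{cases}
\]
Then $w$ belongs to $W$, it has infinite order by Lemma~\ref{lem:infinite}, and $s(w)$ has the same order as $s$. By Proposition~\ref{prop:norm}, the preimage of $\ang{w}$ in $N$ is isomorphic to $V$.
\end{proof}

\subsection{Type~II subgroups of $\Bn$}

\begin{prop}\label{prop:realII}
For each symbol in Definition~\ref{def:V}(2), other than $O^**_{T^*}O^*$ when $n\in\{6,8,14\}$, the group $\Bn$ contains an amalgam of that form.
\end{prop}

\begin{proof}
We postpone case~(b), and choose $F$, $X$ and $s$ as follows.
\begin{itemize}
\item In case~(a), take $F=\Z_{2q}$ and $s=\id$. If $q\geq2$, let $X$ consist of $i$ poles and of an even number $k=(n-i)/q$ of orbits of size $q$. If $q=1$, let $X$ be arbitrary.
\item In cases (c), (d) and (e), take $F$ to be $\Z_{2q}$, $\dic{2q}$ and $T^*$ respectively, and $s$ to be a transposition. It is admissible by Lemma~\ref{lem:count}, and we choose $X$ accordingly.
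\end{itemize}
In all cases $|Y|\geq4$, and \emph{$s$ extends to an involution of $Y$ with one or two fixed points}. Indeed, if $s$ fixes a point of $\Sigma$, we pair off as many points of $Y\setminus\Sigma$ as possible. If it does not, we pair off all but one or two of them, according to the parity of $k$.

Let $y_2$ be a fixed point of this involution, and let $\{y_1,y_3\}$ be a pair. Choose a topological coordinate $\zeta$ on $\St/F$ in which $y_1,y_2,y_3$ are $-1,0,1$, the second fixed point (if any) is $\infty$, and the other pairs are $\pm2,\pm3,\ldots$ Let $w$ be the class of the half turn $\zeta\mapsto-\zeta$, and define $\sigma_1$ and $\sigma_2$ using the arcs $[-1,0]$ and $[0,1]$. Then $w$ is an involution of $W$, $s(w)=s$, and $w\sigma_1w=\sigma_2$. Hence
\begin{equation}\label{eq:dihedral}
(\sigma_1^rw\sigma_1^{-r})\,w=\sigma_1^r\sigma_2^{-r},
\end{equation}
which has infinite order for $r\geq1$ by Lemma~\ref{lem:infinite}.

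Take $r=2$. The element $\sigma_1^2$ fixes $Y$ pointwise, so by Proposition~\ref{prop:norm} it has a lift $t\in N$ that centralises $F$. If $G$ is the preimage of $\ang{w}$, then the preimage of $\ang{w,\sigma_1^2w\sigma_1^{-2}}\cong\Z_2*\Z_2$ is
\begin{equation}\label{eq:double}
G*_FtGt^{-1}.
\end{equation}
By Lemma~\ref{lem:inv}, this amalgam has the required form.

In case~(b), $2q$ divides $n$ or $n-2$. So case~(d) provides a subgroup~\eqref{eq:double} in which $G=\ang{x,y}\cong\dic{8q}$ and $F=\ang{x^2,y}$. The subgroups $\ang{x}\cong\Z_{4q}$ and $t\ang{x^2,xy}t^{-1}\cong\dic{4q}$ of the two factors both meet $F$ in $\ang{x^2}\cong\Z_{2q}$. By the normal form theorem for amalgams, they generate $\Z_{4q}*_{\Z_{2q}}\dic{4q}$.
\end{proof}

\subsection{Isomorphism classes of the Type~II subgroups}

The following lemma is~\cite[Proposition~11]{GG2}. We include a proof for completeness.

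\begin{lem}\label{lem:iso}
Each symbol in Definition~\ref{def:V}(2) determines one isomorphism class of groups, except for $\Q{16}*_{\Q{8}}\Q{16}$, which determines the two classes $K_1$ and $K_2$. The permutations of the three subgroups of order $4$ of $\Q{8}$ induced by conjugation form a group of order $2$ for $K_1$, and of order $6$ for $K_2$.
\end{lem}

\begin{proof}
An amalgam is given by two embeddings $F\to G_j$, and its isomorphism class does not change if we compose them with automorphisms of the $G_j$. We show that, except for $\Q{8}\to\Q{16}$, any two embeddings $F\to G$ differ by an automorphism of $G$.

This holds for $\Z_{2q}\to\Z_{4q}$, because each element of order $2q$ is the square of a generator. In $\dic{4m}$, an element $x'$ of order $2m$ and any $y'\notin\ang{x'}$ are generators that satisfy the defining relations, so the automorphisms act transitively on such pairs. This settles $\Z_{2m}\to\dic{4m}$. It also settles $\dic{4m}\to\dic{8m}$ for $m\geq3$, since $x$ must be sent to the square of an element $x'$ of order $4m$, and $y$ to an element outside $\ang{x'}$.

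For $T^*\to O^*$, the image is the unique subgroup of index $2$. Conjugation in $O^*$ induces all $24$ automorphisms of the characteristic subgroup $\Q{8}$ of $T^*$. An automorphism of $T^*$ that is trivial on $\Q{8}$ sends $u$ to $\pm u$, and thus to $u$, as $u$ and $-u$ have different orders. So every automorphism of $T^*$ extends to $O^*$.

An embedding $\Q{8}\to\Q{16}$ sends exactly one of the three subgroups of order $4$, say $C$, into the cyclic subgroup of order $8$. The dicyclic argument, with $x$ a generator of $C$, shows that $C$ determines the embedding up to an automorphism of $\Q{16}$. The automorphisms of $\Q{8}$ induce all permutations of the three subgroups, so the amalgam depends only on whether the subgroups $C_1$ and $C_2$ of its two embeddings coincide. An element of $G_j\setminus F$ preserves $C_j$ and exchanges the other two subgroups. This proves the last assertion, which implies that $K_1\not\cong K_2$.
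\end{proof}

\begin{prop}\label{prop:K}
Let $n$ be even. Then $K_1$ embeds in $\Bn$, and $K_2$ does so if and only if $n\neq6$.
\end{prop}

\begin{proof}
Let $F=\Q{8}$. The points of $\Sigma$ correspond to the subgroups $\ang{\qi}$, $\ang{\qj}$ and $\ang{\qk}$, and by Proposition~\ref{prop:norm}, an element of $N$ above $w$ permutes these subgroups according to $s(w)$. So if two involutions $w,w'\in W$ generate $\Z_2*\Z_2$, the preimage of $\ang{w,w'}$ is $K_1$ if $s(w)=s(w')$, and is $K_2$ otherwise. In particular, the group~\eqref{eq:double} is $K_1$. Further, if $K_2$ embeds then a $3$-cycle is admissible, and $n\neq6$ by Lemma~\ref{lem:count}.

Conversely, if $n\neq6$, choose $X$ such that $|Y|\geq4$ and $p(X)$ contains all or none of $\Sigma$. In the proof of Proposition~\ref{prop:realII}, we may take $\{y_1,y_2,y_3\}=\Sigma$, and then $\sigma_1\in W$. The involutions $w$ and $\sigma_1w\sigma_1^{-1}$ induce different transpositions of $\Sigma$, and they generate $\Z_2*\Z_2$ by~\eqref{eq:dihedral} with $r=1$.
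\end{proof}

\subsection{Proof of the classification for $\Bn$ and $\MCG(\St,n)$}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Proposition~\ref{prop:nec} gives part~(1) and, except for $K_2$, the necessity in part~(2). Sufficiency follows from Proposition~\ref{prop:realI} for Type~I. For Type~II, it follows from Proposition~\ref{prop:realII} and Lemma~\ref{lem:iso}, except for the groups $K_1$ and $K_2$. These two are dealt with completely by Proposition~\ref{prop:K}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:mcg}]
By~\eqref{eq:mcg}, the infinite virtually cyclic subgroups of $\MCG(\St,n)$ are the images of the infinite virtually cyclic subgroups of $\Bn$ that contain $-1$. Since $-1$ is the only involution of $\Bn$, the result follows from Theorem~\ref{th:main}.
\end{proof}

\end{document}
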